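# Bounded and unbounded basins of convergence in the planar equilateral restricted four-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Newton–Raphson basins of the libration points in the planar equilateral restricted four-body problem with two equal masses. Numerical work has suggested that non-converging initial conditions are merely slow, that a collinear point owns an infinite basin, and that the non-collinear basins have finite area. We prove that none of these statements holds for all masses. Our main result gives infinitely many open intervals of the mass parameter on which a periodic cycle attracts every sufficiently distant initial condition, so that the basins of all the libration points are bounded. This persists on an open set of three unequal masses. We also show that the masses at which the infinite basin switches between two collinear points form a set of Hausdorff dimension one. Finally, two non-collinear basins have infinite area for a sequence of masses.

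## 1 Introduction

The planar equilateral restricted four-body problem (PERFBP) is one of the simplest extensions of the restricted three-body problem. A test particle moves in the field of three primaries which rotate in Lagrange's triangular configuration. The equilibrium points are well understood: there are eight, nine or ten of them (see e.g., Simó 1978; Leandro 2006; Baltagiannis & Papadakis 2011; Barros & Leandro 2014; Figueras et al. 2022).

Their Newton–Raphson basins have, to our knowledge, been studied only numerically. The closest work is Zotos (2017a), on the case $m_2=m_3=m$. Similar surveys cover the collinear four-body problem (Zotos 2017b) and the PERFBP with a radiating primary (Osorio-Vargas et al. 2018). Zotos (2017a) concluded that apparently non-converging points do converge after sufficiently many iterations, and that only collinear points have infinite basins. He also found that just below the first critical mass $m_*\approx0.288276$ it is practically impossible to predict which basin is infinite.

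Attracting cycles of Newton's method are well known in other settings (see e.g., Curry et al. 1983; De Leo 2018). In particular, Hurley (1986) showed that they appear in one real variable, under nondegeneracy conditions, when a pair of roots becomes complex. Our cycles arise by that mechanism. The main new step is to force such a cycle to attract a whole neighbourhood of infinity in the plane. This means controlling two unrelated orbits with a single parameter. We also use three classical tools: the conjugacy between Newton's method for a quadratic and angle doubling, Koenigs' linearization (see Milnor 2006), and the focal points of plane maps with a denominator (Bischi et al. 1999).

Section 2 describes the model and relates infinity to the barycenter. Section 3 collects what is needed at $m_*$. Section 4 proves the three theorems, and Section 5 lists the conclusions. No simulation is used. The tabulated numbers are rounded values of explicit elementary functions.

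## 2 The mathematical model

The primaries $P_1,P_2,P_3$ form a triangle of unit side, their masses sum to one, and their barycenter $O$ is the origin. With $z=(x,y)$ and $r_i=|z-P_i|$, the effective potential is
$$\Omega=\frac{|z|^2}{2}+\sum_i\frac{m_i}{r_i}=\sum_i m_i\varphi(r_i)+\text{const},\qquad \varphi(r)=\frac{r^2}{2}+\frac1r .$$
The Newton–Raphson map is
$$N(z)=z-(D^2\Omega(z))^{-1}\nabla\Omega(z).$$

A cycle of period $p$ is *attracting* if both eigenvalues of $DN^p$ have modulus less than one. Nondegenerate libration points are attracting fixed points. The *basin* of a cycle consists of the points whose orbit is defined for all time and tends to the cycle. Membership in the basin of an attracting cycle is an open condition, jointly in the point and the masses.

**Lemma 1.** *For any three masses, a basin containing a neighbourhood of $O$ contains the exterior of a disc. A basin containing a small open sector with vertex $O$ contains all sufficiently distant points of some open sector.*

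*Proof.* Put $V=\sum m_i/r_i=|z|^{-1}+O(|z|^{-2})$. As $z\to\infty$,
$$N(z)=(\mathrm{Id}+D^2V)^{-1}(D^2V\,z-\nabla V)=\frac{3z}{|z|^3}+O(|z|^{-3}).$$
Both assertions follow. ∎

From now on $m_2=m_3=m$. Put
$$h=\sqrt3/2,\qquad \nu=2m/m_1,\qquad \xi=x+m_1h,\qquad \rho=(\xi^2+1/4)^{1/2}.$$
In the coordinates $(\xi,y)$ we have $P_1=(h,0)$, $P_{2,3}=(0,\pm1/2)$ and $O=(b,0)$, where $b=h/(1+\nu)$. Let $F=\Omega_x/m_1$ on the axis $y=0$. For $\xi<h$,
$$F=A-\nu B,\qquad A=(h-\xi)^{-2}-(h-\xi),\qquad B=\xi(\rho^{-3}-1).$$
The axis is invariant, and $N$ acts on it by $n(\xi)=\xi-F/F'$. On the axis,
$$DN=\operatorname{diag}\left(\frac{FF''}{F'^2},\ (\xi-n(\xi))\frac{\Omega_{xyy}}{\Omega_{yy}}\right),\tag{1}$$
$$\Omega_{yy}=1-m_1|\xi-h|^{-3}+2m\left(\tfrac12-\xi^2\right)\rho^{-5}.\tag{2}$$
At a zero of $F$, equation (2) becomes
$$\Omega_{yy}=2m\left[(1-\rho^{-3})\frac{h}{h-\xi}+\frac34\rho^{-5}\right].\tag{3}$$
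This is positive if $\xi<0$, because $(\rho^2-3/4)\rho^{-5}<1$. It is negative if $1.2<\xi<\sqrt3$, because then $\rho>1.3$ and $h/(h-\xi)<-1$.

## 3 The equilibrium points at the first critical mass

**Lemma 2.** *There is $\nu_*\in(1.357,1.362)$, with corresponding mass $m_*$, at which the following hold.*

*(a) $F$ has a double zero $\xi_*\in(0.140,0.141)$. The function $F''$ has a simple zero $c\in(-0.03,0)$ and is positive on $(c,h)$.*

*(b) $0.079<n(c)<0.087$ and $0.263<n(b)<0.266$.*

*(c) Put $n_0(t)=n(\xi_*+t)-\xi_*$ and $q(t)=2/t-1/n_0(t)$. Then $q$ is analytic at $0$ and $\sigma:=q'(0)\ne0$. Moreover, $0.9<q<3.1$ for $\xi_*+t\in[0.079,\xi_*]$, and $0<q<1.7$ for $\xi_*+t\in[\xi_*,0.266]$.*

*(d) $\Omega_{yy}>0$ on $[-0.03,0.27]$. The outer collinear points $L_1$ and $L_4$ are nondegenerate and lie outside this interval.*

*Proof.* We have $A^{(j)}=(j+1)!\,(h-\xi)^{-j-2}$ for $j\ge2$, and
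$$B'=\left(\tfrac14-2\xi^2\right)\rho^{-5}-1,\qquad B''=\left(6\xi^3-\tfrac94\xi\right)\rho^{-7},$$
$$B'''=\left(-24\xi^4+18\xi^2-\tfrac9{16}\right)\rho^{-9},\qquad B^{(4)}=\left(120\xi^5-150\xi^3+\tfrac{225}{16}\xi\right)\rho^{-11}.$$
We use the following values.

| $\xi$ | $A$ | $B$ | $A'$ | $B'$ |
|---|---|---|---|---|
| 0 | 0.4673 | 0 | 4.0792 | 7 |
| 0.140 | 1.1711 | 0.8601 | 6.2261 | 4.5856 |
| 0.141 | 1.1773 | 0.8647 | 6.2477 | 4.5562 |
| 0.366 | 3.4996 | 1.1724 | 16.9976 | −1.1961 |
| 0.368 | 3.5338 | 1.1699 | 17.1911 | −1.2261 |

| $\xi$ | $A''$ | $B''$ | $A'''$ | $B'''$ |
|---|---|---|---|---|
| −0.030 | 9.31 | 8.51 | | |
| 0.079 | 15.64 | −20.52 | 79.5 | −206.7 |
| 0.140 | 21.59 | −29.34 | 119.0 | −79.8 |
| 0.141 | 21.71 | −29.42 | 119.8 | −77.7 |
| 0.200 | | | 183.1 | 31.3 |
| 0.266 | | | 308.6 | 98.6 |

(a) The function $A'B-AB'$ changes sign on $(0.140,0.141)$. Let $\xi_*$ be a zero, and let $\nu_*$ be the common value of $A/B$ and $A'/B'$ there. Since $A'/B'$ increases on this interval, $1.357<\nu_*<1.372$.

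On $[0,0.6]$ we have $B''\le0$, and on $[0.6,h)$ we have $B''<17$ and $A''>1000$. Thus $F''>0$ on $[0,h)$. Hence $F(0.14)>0$, which gives $\nu_*<1.362$. Finally, $F''(-0.03)<0$ and $F'''>0$ on $[-0.03,0]$.

(b) By (a) and (1), $n$ increases on $[c,h)$. Since $0.366<b<0.368$, the first table gives the bounds for $n(b)$. It also gives $n(c)<n(0)<0.087$.

On $[c,0]$ we have $0\le F''\le F''(0)=32/3$, so $|F'(c)|\le|F'(0)|+0.32$. Convexity gives $F(c)\ge F(0)+|c||F'(0)|$. Therefore
$$n(c)=\frac{F(c)-|c||F'(c)|}{|F'(c)|}\ge\frac{0.467-0.0096}{5.455+0.32}>0.079 .$$

(c) With $F$ written as a function of $t$,
$$q(t)=\frac{tF'-2F}{t(tF'-F)}=\frac{\int_0^t s(t-s)F'''(s)\,ds}{t\int_0^t sF''(s)\,ds}=\frac{F'''(s_1)}{3F''(s_2)}$$
for some $s_1,s_2$ between $0$ and $t$. The functions $A'''$ and $B'''$ increase for $0\le\xi\le0.27$. The second table therefore gives
$$184<F'''<402,\quad 43.4<F''<62\qquad\text{for }\xi\in[0.079,0.141],$$
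$$48<F'''<293,\quad F''>61\qquad\text{for }\xi\in[0.140,0.266].$$
These imply the bounds on $q$. Expanding the integrals gives
$$\sigma=\frac{F^{(4)}}{6F''}-\frac{2F'''^2}{9F''^2}\quad\text{at }\xi_* .$$
This is negative, because $A^{(4)}<830$ and $B^{(4)}>2000$ on $[0.140,0.141]$.

(d) On the stated interval, (2) exceeds $1-2.1+4$. We have $F(-\infty)=-\infty$, $F(-0.4)>0$ and $F(1.2)<0<F(\sqrt3)$. Also $F'>0$ for $|\xi|\ge0.4$, $\xi\ne h$. This locates the two outer points, and (3) shows that they are nondegenerate. ∎

Fix the intervals
$$I=[c-\eta,\,0.27],\qquad I'=[0.079,\,0.27],$$
with $\eta>0$ small. At $m=m_*$, Lemma 2 shows that $n$ maps $I$ into the interior of $I'$, that $0<n_0(t)/t<1$ on $I$, and that $n'>0$ on $I'$.

## 4 The basins of attraction

We first describe $n$ for $m$ slightly below $m_*$. By the Weierstrass preparation theorem,
$$F=(t^2+\delta^2)E,\qquad t=\xi-a,$$
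where $a$ and $\delta^2$ are analytic in $m$, $a(m_*)=\xi_*$, and $E$ is positive and analytic near $I$. Since $\partial_\nu F=-B<0$ at $\xi_*$, we have $\delta^2\sim\text{const}\cdot(m_*-m)$ with a positive constant. We take $\delta>0$ as the parameter. The letter $c$ also denotes the continuation of the zero of $F''$, so that $n'(c)=0$.

With $\psi=E'/E$, and $n$ written in the coordinate $t$, direct substitution gives
$$n(t)+\mathrm i\delta=\frac{(t+\mathrm i\delta)^2\,[1+\psi\cdot(t-\mathrm i\delta)]}{2t+\psi\cdot(t^2+\delta^2)} .$$
Here $1+t\psi>0$ on $I$, because at $\delta=0$ the ratio $n_0(t)/t=(1+t\psi)/(2+t\psi)$ lies in $(0,1)$. Put $t=\delta\cot\theta$ and take arguments. The iteration becomes
$$\theta\mapsto2\theta-\delta Q(t),\qquad Q(t)=\frac1\delta\arctan\frac{\delta\psi}{1+t\psi}.\tag{4}$$
The function $Q$ is analytic in $(t,\delta^2)$ and equals $q$ at $\delta=0$. In terms of
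$$u=\theta/\delta-Q(0),\qquad \ell=\pi/\delta,\qquad R(t)=Q(t)-Q(0),$$
the iteration reads
$$T(u)=2u-R(t),\qquad T(u+\ell)=T(u)+2\ell .\tag{5}$$

We treat $\theta$ and $u$ as real numbers, starting each orbit with $\theta=\arctan(\delta/t)$. The position $\xi$ depends only on $u$ modulo $\ell$. We say that $u$ *lies over* a set containing $\xi$, and we write $\|u\|=\operatorname{dist}(u,\ell\mathbb Z)$. If $\|u\|$ exceeds a large constant, then $|t|\le2/\|u\|$ and $u$ lies well inside $I'$.

At $\delta=0$ we have $u=1/t-q(0)$, and $I$ corresponds to two half-lines on which $|u|>5$. Let $T_0$ be the map (5) for $\delta=0$. Its Koenigs coordinate is
$$U(u)=\lim_{j\to\infty}2^{-j}T_0^j(u)=\frac1t-\sum_{j\ge0}2^{-j-1}q(n_0^j(t)).\tag{6}$$
It satisfies $U\circ T_0=2U$, and $U(u)/u$ lies between two positive constants. Its derivative is positive over $I'$ and vanishes at the coordinate of $c$. The series is analytic at $t=0$, so
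$$U(u)=u-\frac{2\sigma}{3u}+O(u^{-2}),\qquad U'(u)=1+O(u^{-2}).\tag{7}$$

Let $-w$ and $u_b$ be the coordinates of $c$ and $n(b)$ at $\delta=0$, and define
$$\alpha=-U(-w),\qquad \beta=U(u_b)/\alpha .$$
By Lemma 2, $-1/t\in(16.1,18.9)$ at $n(c)$ and $1/t\in(7.9,8.2)$ at $n(b)$. Equation (6) then gives $17<2\alpha<22$ and $6.2<U(u_b)<8.2$. Hence
$$w>5,\qquad \tfrac12<\beta<1.\tag{8}$$

**Lemma 3.** *Put $\lambda=2+\sigma\delta^2/3$ and fix $\Gamma\ge1$. Let $u_0$ lie over $I$, with $|u_0|\le\ell/2$. Suppose that for $0\le i<j$ the number $2^iU(u_0)$ has modulus at most $\Gamma\ell$ and distance at least $\ell/\Gamma$ from $\ell\mathbb Z\setminus\{0\}$. Then, for small $\delta$, the iterates $u_1,\dots,u_{j-1}$ lie over a fixed compact subset of the interior of $I'$, and*
$$U(u_j)=\lambda^jU(u_0)\,(1+O_\Gamma(\delta^2)).$$
*In particular, $u_j=\lambda^jU(u_0)+O_\Gamma(\delta)$ if $|u_j|\ge\ell/\Gamma$.*

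*Proof.* Let $u$ lie over $I$ and satisfy the two size conditions with $2\Gamma$ in place of $\Gamma$. The expansion of the cotangent gives
$$t=\frac1{u+q(0)}-\frac{\delta^2u}{3}+O(\delta^2+\delta^4|u|^3).$$
Between $t$ and $1/(u+q(0))$ we have $q'=\sigma+O(1/|u|)$. Therefore
$$T(u)=T_0(u)+\sigma\delta^2u/3+O(\delta^2+\delta^4|u|^3).$$
By (7),
$$U(T(u))=\lambda U(u)\left(1+O(\delta^2/|u|+\delta^4u^2)\right).$$

Along the orbit, $|U(u_i)|$ grows geometrically up to $O(\ell)$, so these relative errors sum to $O(\delta^2)$. Inductively, $u_i=2^iU(u_0)+O(1)$, which preserves the size conditions. For $1\le i<j$, either $\|u_i\|$ is large, or $u_i$ is bounded and within $o(1)$ of $T_0(u_{i-1})$. In both cases it lies well inside $I'$. ∎

**Lemma 4.** *For small $\delta$, any orbit segment $u_0,\dots,u_{j-1}$ over $I'$ satisfies*
$$\sum_{i<j}(t_i^2+\delta^2)=O(1+j/\log\ell),\qquad \prod_{i<j}T'(u_i)=2^je^{O(1+j/\log\ell)}.\tag{9}$$
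*If it starts at $n(b)$ and $j$ exceeds a fixed constant, then*
$$d\theta_j/d\delta=2^je^{O(1+j/\log\ell)}.\tag{10}$$
*The upper bound in (10) holds for $|d\theta_j/d\delta|$ for all $j$, and also for the orbit of $n(c)$.*

*Proof.* For $|t|\ge\delta^{1/2}$ we have $n(t)=n_0(t)+O(\delta^2/|t|)$, so $n(t)/t$ lies in a fixed compact subset of $(0,1)$. A maximal run of iterates with $|t|\ge\delta^{1/2}$ thus contributes $O(1)$ to the sum. If it starts with $|t|\ge\delta^{1/4}$, it lasts at least $\text{const}\cdot\log\ell$ steps, unless the segment ends first. Every term outside such runs is $O(\delta^{1/2})$. This proves the first estimate.

Next, $T'=2+R'(t)(t^2+\delta^2)$. This is bounded below by a positive constant over $I'$, since $T_0'=n_0't^2/n_0^2>0$. The product estimate follows.

Differentiating (4) with respect to $\delta$ gives $\dot\theta_{i+1}=T'(u_i)\dot\theta_i+O(1)$. Hence
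$$\dot\theta_j=\left(\dot\theta_{j_0}+O(1)\right)\prod_{j_0\le i<j}T'(u_i),$$
where, by (9), the $O(1)$ is independent of $j_0$ and $j$. This gives the upper bounds. For the orbit of $n(b)$ and fixed $j_0$, we have $\dot\theta_{j_0}\to1/t_{j_0}$ as $\delta\to0$. This limit tends to $+\infty$ with $j_0$, which gives the lower bound. ∎

**Lemma 5.** *There is a constant $D_0$ with the following property, for small $\delta_1$ and large $j$. Let $\Delta\subset[\delta_1,4\delta_1]$ be an interval on which the first $j$ points of the orbit of $n(b)$ lie in $I'$, and suppose that $\theta_j(\Delta)$ has length at least $D_0\delta_1$. Let $Z$ be any one of $(c,0)$, $L_1$, $L_4$. Then, for some $\delta\in\Delta$, the orbit of $O$ under $N$ is defined until it lands on $Z$.*

*Proof.* Choose a constant $D$ so that, outside the holes $\pi\mathbb Z+[-D\delta_1,D\delta_1]$, the angle $\theta$ lies over $I'$ and $T'\ge1.9$. There $\dot\theta_{j+1}\ge\frac32\dot\theta_j>0$, by Lemma 4. Take $D_0=24D$.

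If $\theta_j(\Delta)$ contains no whole hole, remove its end pieces lying in holes. This costs a length of at most $4D\delta_1$. The next image of the remaining parameter interval is therefore at least $5/4$ times as long as $\theta_j(\Delta)$. Repeating this, we reach an image containing a whole hole. The angle of $Z$ varies continuously inside that hole. By the intermediate value theorem, for some $\delta$ the orbit of $n(b)$ stays in $I'$ until it lands on $Z$.

It remains to check that the Hessian is invertible along the way. We have $\Omega_{xx}\ne0$ at each point, since $F>0$ there and the next iterate is finite. On $I'$ we have $\Omega_{yy}>0$. Finally, $\Omega_{yy}(O)$ is analytic in $m$ and tends to $-\infty$ as $m\to0$. It is therefore nonzero for all $m\ne m_*$ close to $m_*$. ∎

### 4.1 Case I: All the basins of the libration points are bounded

**Theorem 1.** *For infinitely many integers $p$ there is a nonempty open interval $M_p\subset(0,m_*)$ with the following property. For $m\in M_p$, the map $N$ has an attracting cycle of period $p$ whose basin contains the exterior of a disc. In particular, the initial conditions which converge to libration points form a bounded set.*

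*The intervals can be chosen so that $m_*-m\sim C4^{-p}$ on $M_p$, for a constant $C>0$. The same property holds on an open set of triples $(m_1,m_2,m_3)$ containing these intervals.*

*Proof.* **Step 1: the cycles.** Fix an odd integer $k\ge1$. Constants in this step may depend on $k$. Let $u_c=-w+O(\delta^2)$ be the coordinate of $c$. For large $p$, consider the parameters with $|k\ell+w-2^p\alpha|\le1$. Then
$$2^iU(u_c)=-2^{i-p}k\ell+O(1)\qquad(i\le p).$$
Since $k$ is odd, Lemma 3 applies and gives
$$T^p(u_c)=-\lambda^p\alpha+O(\delta)=-2^p\alpha+o(1).$$
By the intermediate value theorem there is $\delta_p\sim\pi k2^{-p}/\alpha$ at which
$$T^p(u_c)=u_c-k\ell,\qquad \lambda^p\alpha=k\ell+w+O_k(\delta).\tag{11}$$
At this parameter $n^p(c)=c$.

Now let $|\xi-c|\le\varepsilon_12^{-p}$, and let $\delta$ lie in the window
$$\Delta_p=\{|\delta-\delta_p|\le\varepsilon_28^{-p}\}.$$
Since $U'(-w)=0$, the coordinate $u$ of $\xi$ has $U(u)=-\alpha+O(4^{-p})$. Lemma 3 shows that $n^p(\xi)=c+o(1)$ and that the intermediate iterates lie in $I'$. Lemma 4 and $n'(c)=0$ give
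$$|(n^p)'(\xi)|\le C2^p|\xi-c|\le C\varepsilon_1,\qquad |n^p(c)-c|\le C\frac{2^p}{\delta}|\delta-\delta_p|\le C'\varepsilon_22^{-p}.$$
Choose first $\varepsilon_1$ and then $\varepsilon_2$ small, independently of $p$. Then $n^p$ is a contraction of $\{|\xi-c|\le\varepsilon_12^{-p}\}$ into itself. Its fixed point has exact period $p$, because $c\notin I'$.

By (1) and Lemma 2(d), the transverse multiplier of this cycle has modulus at most $\prod_{i<p}C|t_{i+1}-t_i|$. By (9), $\sum t_i^2=O(1)$. The arithmetic–geometric mean inequality bounds the product by $(C''/p)^{p/2}$, which is less than one for large $p$. Thus, throughout $\Delta_p$, the cycle is attracting in the plane and its basin contains $(c,0)$.

**Step 2: reduction to the center of the window.** Let $u_j$ be the orbit of $n(b)$, and let $D_1>\sup|R|$ be a large constant independent of $k$. We shall prove the following.

> **Claim.** There is an odd $k$ such that, for every $K\ge0$, infinitely many $p$ have this property at $\delta=\delta_p$. The points $u_j$ with $j\le2p+K$ lie over a fixed compact subset of the interior of $I'$, and $\|u_j\|\ge D_1$ for $3p/2\le j\le2p+K$.

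Assume the Claim, and let $\delta$ range over $\Delta_p$. For $j<3p/2$, Lemma 4 shows inductively that $\theta_j$ varies by $O(2^{3p/2}8^{-p})=o(\delta)$. These points therefore remain over $I'$. There are now two possibilities.

- Some parameter first leaves $I'$ at a time $j\le2p+K$. For that parameter $\|u_j\|$ is bounded by a constant independent of $k$, while $\|u_j\|\ge D_1$ at $\delta_p$. Thus $\theta_j(\Delta_p)$ has length at least $D_0\delta_p$, provided $D_1$ is large enough.
- No parameter leaves. By (10), $\theta_{2p+K}(\Delta_p)$ has length at least $c_k2^{K-p}$, where $c_k>0$ is independent of $K$ for $p\ge K$. This exceeds $D_0\delta_p$ when $K$ is large.

In either case, Lemma 5 gives $\delta\in\Delta_p$ at which $O$ lands on $(c,0)$. Then $O$ belongs to the basin of the cycle. This condition is open in all three masses, and Lemma 1 gives the theorem.

We prove the Claim separately according to whether $\beta$ is a dyadic rational, that is, an integer divided by a power of two. We do not need to know which alternative holds.

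**Step 3: $\beta$ is not dyadic.** Take $k=1$. For each fixed $i\ge0$, Lemma 3 applies up to time $p+i$, and (11) gives
$$u_{p+i}=2^i\beta(\ell+w)+o(1)\qquad(p\to\infty).\tag{12}$$
Let $j=j(p)$ be the first time $j\ge p$ with $\|u_j\|<D_1$. By (12), $j-p\to\infty$. Suppose that the Claim fails for some $K$. Then $j\le2p+K$ for all large $p$.

Since $R$ is bounded, (5) gives
$$2^{p-j}u_j=2^{-i}u_{p+i}+O(2^{-i}).$$
Letting first $p$ and then $i$ tend to infinity, we obtain $2^{p-j}u_j=\beta(\ell+w)+o(1)$. On the other hand, $u_j=G\ell+O(1)$ for an integer $G$. Multiply by $2^{p+K}/\ell$, which tends to $2^K/\alpha$. This yields
$$2^{p+K}\beta+2^K\beta w/\alpha+o(1)=2^{2p+K-j}G\in\mathbb Z .$$

So the doubling orbit $2^{p+K}\beta$ converges modulo $1$. Its limit must be the fixed point $0$. That point is repelling, so the orbit is eventually equal to $0$. Then $\beta$ is dyadic, a contradiction.

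**Step 4: $\beta$ is dyadic.** By (8), $\beta=\kappa/2^s$ with $\kappa\ge3$ odd. Take $k=2^J+1$ with $J$ large and fixed. This choice makes both orbits pass near a hole on their way, and the nonlinear term in (7) then breaks their resonance. Below, $p\to\infty$ for fixed $J$. The constants in the $O$-terms do not depend on $J$.

At time $p-J$ the orbit of $c$ is at $-\ell-Y$, where
$$\ell+Y=\lambda^{p-J}\alpha+O(\delta),\qquad Y\sim2^{-J}\ell .$$
By (5) and (11), $T^J(-Y)=u_c-\ell$. A second application of Lemma 3 gives
$$\lambda^JU(-Y)=-\ell-w+O(\delta).\tag{13}$$

Likewise, since $\lambda^s\beta=\kappa+O(\delta^2)$, the orbit of $n(b)$ satisfies
$$u_{p-J+s}=\kappa\ell+Y',\qquad Y'=\kappa Y+O(\delta),\qquad T^J(Y')=\lambda^JU(Y')+O(\delta).$$
In these four applications of Lemma 3, $\Gamma$ can be chosen to depend only on $\kappa$. Indeed, the earlier points, divided by $\ell$, are asymptotic to $2^{-i}$ times $1+2^{-J}$, $1$, $\kappa(1+2^{-J})$ and $\kappa$, respectively, with $i\ge1$.

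Put $e=T^J(Y')-\kappa\ell$, so that $u_{p+s}\equiv e$ modulo $\ell$. By (13) and (7),
$$\begin{aligned}e&=\kappa w+\lambda^J\left[U(Y')+\kappa U(-Y)\right]+O(\delta)\\&=\kappa w+\lambda^J\left[\frac{2\sigma}{3Y}\left(\kappa-\frac1\kappa\right)+O(\delta)\right]\\&=\kappa w+\delta\left(\gamma4^J+O(2^J)\right),\qquad \gamma=\frac{2\sigma}{3\pi}\left(\kappa-\frac1\kappa\right).\end{aligned}$$
Here $\gamma\ne0$, because $\sigma\ne0$ and $\kappa\ge3$. Since $\kappa w>15$, the point $e$ lies well inside $I'$. Set
$$\beta'=U(\kappa w)/\alpha>0,\qquad \gamma'=\gamma U'(\kappa w)/\alpha\ne0.$$

Now apply Lemma 3 starting from $e$, with $\Gamma$ allowed to depend on $J$. For each fixed integer $i$ for which its hypothesis holds through $p+i$ steps, (11) gives
$$u_{2p+s+i}\equiv2^i\beta'k\ell+2^i\left[\beta'w+\pi k\left(\gamma'4^J+O(2^J)\right)\right]+o(1)\pmod\ell .\tag{14}$$

Suppose first that $\beta'$ is not dyadic. Since $2(2^J+1)-(2^{J+1}+1)=1$, we can choose a large $J$ for which $k\beta'$ is not dyadic either. Lemma 3 then applies for every fixed $i$, and the Claim follows for all large $p$.

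Suppose instead that $\beta'=\kappa'/2^{s'}$, with $\kappa'$ odd and $s'\in\mathbb Z$. Lemma 3 applies up to $i=s'$. At that time the first term of (14) is a multiple of $\ell$. The remainder is bounded as $p\to\infty$, and its modulus exceeds $D_1$ if $J$ was chosen large enough. By (5), its modulus then increases, and it stays below $\ell/2$ for any fixed number of further steps. The Claim again follows for all large $p$. ∎

### 4.2 Case II: The infinite basin switches between two collinear points

Let $E_1$ and $E_4$ be the sets of $m$ for which the basin of $L_1$, respectively $L_4$, contains the exterior of a disc. These sets are disjoint. Their common boundary $S=\overline{E_1}\cap\overline{E_4}$ consists of masses at which no finite precision in $m$ determines the infinite basin.

**Theorem 2.** *For every $\varepsilon>0$, the set $S\cap(m_*-\varepsilon,m_*)$ has Hausdorff dimension one.*

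*Proof.* Fix $J\ge2$. For a large $j_1$, define $\delta_1$ by $2^{j_1}\alpha\beta\delta_1=\pi/5$. Say that a closed interval in $[\delta_1,4\delta_1]$ has *order $j$* if two conditions hold on it: the first $j$ points of the orbit of $n(b)$ lie in $I'$, and $\theta_j$ maps it onto a translate of $[\pi/4,3\pi/4]$ by a multiple of $\pi$. Lemma 3 gives $\theta_{j_1}=2^{j_1}\alpha\beta\delta+o(1)$, so an interval of order $j_1$ exists.

Take an interval of order $j$. Its image is a union of $2^{J-1}$ intervals $\pi2^{-J}[r,r+1]$ with $r\in\mathbb Z$. Where $\theta_j\in\pi2^{-J}[r+\frac15,r+\frac45]$, equation (4) gives inductively
$$\theta_{j+i}=2^i\theta_j+O(2^i\delta),\qquad \operatorname{dist}(\theta_{j+i},\pi\mathbb Z)\ge\pi2^{-J}/6\qquad(i\le J).$$
So, for small $\delta_1$, the interval contains $2^{J-1}$ disjoint intervals of order $j+J$.

Repeating this construction gives a Cantor set. By Lemmas 5 and 1, each interval of the construction contains parameters of both $E_1$ and $E_4$. The lengths tend to zero by (10), so the Cantor set corresponds to a subset of $S$.

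By (10), the intervals of generation $i$ have length at least $c_12^{-(1+\tau)iJ}$, where $c_1>0$ is independent of $i$ and $\tau\to0$ as $\delta_1\to0$. Give each of them the mass $2^{-(J-1)i}$. An interval shorter than this length meets at most two of them. Hence every interval of length $l$ has mass $O(l^d)$, where
$$d=\frac{J-1}{J(1+\tau)}.$$
A set carrying such a probability measure has Hausdorff dimension at least $d$, by the mass distribution principle (Falconer 1990). The change from $\delta$ to $m$ is a diffeomorphism. Letting $\delta_1\to0$ and then $J\to\infty$ completes the proof. ∎

### 4.3 Case III: Two non-collinear basins have infinite area

For small $m$, let $L_9$ and $L_{10}$ be the libration points close to $P_2$ and $P_3$ on the sides facing $P_1$.

**Theorem 3.** *There is a sequence of masses $m\to0$ for which each of the basins of $L_9$ and $L_{10}$ contains all sufficiently distant points of an open sector. In particular, both basins have infinite area.*

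*Proof.* Put $\mu=m/m_1$. The map $N$ is unchanged if $\Omega$ is replaced by
$$W=\varphi(r_1)+\mu\varphi(r_2)+\mu\varphi(r_3).$$
By symmetry it suffices to treat $L_9$.

**Step 1: the barycenter lands on a focal point.** On the axis, let $r=h-\xi\in(0,2]$. For small $\mu$, the function $W_r=\varphi'(r)+O(\mu)$ is strictly increasing and strictly concave, with a zero $r_L=1+O(\mu)$. So every orbit of $n$ in $0<r<r_L$ increases to $r_L$.

The function $W_{yy}=1-r^{-3}+O(\mu)$ has positive derivative in $r$, and it is positive at $r_L$ by (3). It therefore has a unique zero $r_f=1+O(\mu)$, and $r_f<r_L$.

The barycenter is at $r=\sqrt3\,m$. Given a small mass, choose $j$ so that its $j$-th iterate exceeds $r_f$. For this fixed $j$, the iterate tends to $0$ as $m\to0$, since one step at most doubles a small $r$. Hence, at some smaller mass, the $j$-th iterate equals $r_f$. This gives a sequence of masses tending to zero. For each of them, (1) shows that $N^j$ is a local diffeomorphism from $O$ to the point $z_f$ with $r=r_f$.

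Let $(s,y)$ be the displacement from $z_f$, and put $\chi=W_{xyy}(z_f)\ne0$. If $y=O(s)$, then
$$W_{yy}=\chi s+O(s^2),\qquad W_{xy}=\chi y+O(s^2),\qquad W_y=O(s^2).$$
As $s\to0$ and $y/s\to\omega$, the Newton step therefore tends to $(v,-\omega v)$, where $v\ne0$ is the step of $n$ at $z_f$. Thus the directions at $z_f$ are spread by $N$ over a whole vertical line $\Lambda$, at distance $1+O(\mu)$ from $P_1$.

If $\Lambda$ meets the basin of $L_9$, this basin contains a sector at $z_f$, and hence a sector at $O$. Lemma 1 then gives the theorem. We show that, for all small $\mu$, the intersection of $\Lambda$ with the ray $P_1P_2$ converges to $L_9$.

**Step 2: the approach to $P_2$.** Choose new coordinates with $P_1=(0,0)$ and $P_2=(1,0)$, and write $z=(1-d,y)$. The initial point is $(2/\sqrt3+O(\mu),0)$. For $\mu=0$ the map is radial, $r\mapsto3r/(r^3+2)$, and is regular for $r\ne0,1$. After one step the limiting orbit increases to $1$ from below. A fixed number of steps therefore makes $d$ a positive constant, as small as we wish, with $y=O(\mu)$.

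Suppose that $\mu^{1/3}\le d\le1/2$ and $|y|\le\mu^{2/3}$. Put
$$H=(1-d)^{-3}-1+\mu d^{-3},$$
so that $\max(3d,\mu^{1/4})\le H\le8$. Expansion in $y$ gives
$$W_x=\varphi'(1-d)+\mu d^{-2}+O(\mu),\qquad W_{xx}=\varphi''(1-d)+2\mu d^{-3}+O(\mu/d),$$
$$W_y=O(H|y|+\mu),\qquad W_{xy}=O(H|y|/d+\mu),\qquad W_{yy}=-H+O(\mu/d).$$
In particular $W_x=O(d)$, $W_{xx}\asymp1$ and $\det D^2W\asymp-H$. The Newton step $(v_x,v_y)$ then satisfies $v_y=O(|y|+\mu/H)$ and $W_{xy}v_y=O(\mu)$. The next point $(1-d',y')$ obeys
$$|y'|\le C(|y|+\mu^{3/4}),\qquad d'=\frac{d\varphi''(1-d)+\varphi'(1-d)+3\mu d^{-2}+O(\mu)}{W_{xx}}\asymp d^2+\frac{\mu}{d^2}.$$
Here we used $d\varphi''(1-d)+\varphi'(1-d)=\int_0^d6s(1-s)^{-4}ds$.

While $d\ge\mu^{1/4}$ we have $d'=O(d^2)$. If $\mu^{1/3}\le d<\mu^{1/4}$, then $d'=O(\mu^{1/3})$. After $O(\log\log\mu^{-1})$ steps we therefore have
$$C^{-1}\mu^{1/2}\le d\le C\mu^{1/3}.$$
Throughout these steps $|y|\le\mu^{3/4}(\log\mu^{-1})^{C}\le\mu^{2/3}$, as required. At the last of them, $y/d=o(1)$.

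**Step 3: convergence in Hill's scaling.** Put $\zeta=\mu^{-1/3}(z-P_2)$. Up to a constant,
$$\mu^{-2/3}W=|\zeta|^{-1}+V_\mu(\zeta),$$
where $V_\mu\to\frac32\zeta_1^2$ with all derivatives on bounded sets. In this coordinate
$$N(\zeta)=\tfrac32\zeta-\left(D^2|\zeta|^{-1}+D^2V_\mu\right)^{-1}\left(\nabla V_\mu+\tfrac12D^2V_\mu\,\zeta\right).$$
In a small fixed disc this equals $\frac32\zeta+O(|\zeta|^3)$. Its second component is $\frac32\zeta_2+O(|\zeta|^3|\zeta_2|)+o(1)|\zeta|^3$. A slope $\omega=|\zeta_2/\zeta_1|\le1$ therefore changes according to
$$\omega'\le(1+C|\zeta|^2)\,\omega+o(1)|\zeta|^2 .$$
Since $|\zeta|$ grows geometrically, the slope is still $o(1)$ when the orbit is first outside the disc. The orbit thus comes within $o(1)$ of a fixed compact segment of the half-line $\{(-s,0):s>0\}$.

On this half-line the limiting Hessian is $\operatorname{diag}(3+2s^{-3},-s^{-3})$, which is invertible. The limiting map is $s\mapsto3s/(3s^3+2)$, and all its positive orbits tend to $3^{-1/3}$. So the compact segment lies in the basin of an attracting fixed point of the limiting plane map. For small $\mu$, a fixed neighbourhood of the segment lies in the basin of the continuation of that point, which is $L_9$. ∎

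## 5 Concluding remarks

The fate of distant initial conditions in the PERFBP is governed by the Newton–Raphson orbit of the barycenter. Following this orbit as the mass varies gave these results:

1. On infinitely many open intervals accumulating at $m_*$, every sufficiently distant initial condition tends to a periodic cycle. No increase in the allowed number of iterations makes these points converge, and every libration point has a bounded basin.
2. The same failure occurs on an open set of three unequal masses.
3. The masses at which the infinite basin switches between $L_1$ and $L_4$ form a set of Hausdorff dimension one in every left neighbourhood of $m_*$. This gives a precise form to the unpredictability observed by Zotos (2017a).
4. For a sequence of masses tending to zero, two non-collinear libration points have basins of infinite area.

These theorems correct the general picture drawn from the earlier diagrams, but they do not contradict the diagrams themselves. The windows constructed for Theorem 1 have length of order $16^{-p}$ in $m$, and the masses of Theorem 3 form a sequence, so a numerical scan can easily miss both. Our proofs do not give the smallest admissible period in Theorem 1. They also leave open whether a non-collinear basin can have infinite area on a whole interval of $m$.
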